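\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}
\title[Affine Hermitian-Einstein Metrics]
{Affine Hermitian-Einstein Metrics\\ from a Gradient Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By the work of Donaldson \cite{don85,don87} and Uhlenbeck-Yau
\cite{uy}, slope stability of a holomorphic vector bundle on a compact
K\"ahler manifold guarantees a Hermitian-Einstein metric. Li-Yau
\cite{ly} showed that a Gauduchon metric on the base is enough.

Loftin \cite{loftin} found the real counterpart of this theory. The
base is a \emph{special affine manifold}: a manifold $M$ with a flat
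torsion-free connection $D$ on $TM$ and a $D$-parallel volume form
$\nu$. Flat bundles take the place of holomorphic ones, and an affine
Gauduchon metric $g$ assigns a slope $\mu(E)$ to each flat bundle $E$.
One calls $E$ \emph{$g$-stable} if $\mu(F)<\mu(E)$ for all flat
subbundles $F$ with $0<\rank F<\rank E$. (Manifolds are connected
here, and the remaining definitions are recalled in Section
\ref{flat-sec}.) The purpose of this note is to give a short proof of
the main theorem of \cite{loftin}.

\begin{thm}[Loftin] \label{main-thm}
Every $g$-stable flat complex vector bundle over a closed special
affine manifold with affine Gauduchon metric $g$ carries an affine
Hermitian-Einstein metric.
\end{thm}

The same proof covers real bundles (Corollary \ref{real-cor}).

The argument in \cite{loftin} adapts that of Uhlenbeck-Yau and Li-Yau,
in the form given by L\"ubke-Teleman \cite{lt}. One solves a perturbed
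equation and estimates derivatives in terms of a $C^0$ bound. If the
$C^0$ bound fails, one obtains a projection as an iterated weak limit
in $L^2_1$, proves that it is smooth, and shows that its image
destabilizes. The theorem was extended to flat Higgs bundles by
Biswas-Loftin-Stemmler \cite{bls}, and to certain noncompact bases by
Shen-Zhang-Zhang \cite{szz}, who use a heat flow. For the related
equation of harmonic metrics, Wu-Zhang \cite{wz} give a concise
continuity argument, which also passes through weak $L^2_1$ limits and
a regularity proof.

The work closest to ours is the recent proof of the
Donaldson-Uhlenbeck-Yau theorem by Wang-Yang-Yau \cite{wyy}. For a
fixed metric $h_0$ they consider, on a complex manifold, the equation
$$K_h=tI+h^{-1}h_0$$
for the mean curvature $K_h$, and let $t$ rise to its critical value.
We use this continuity path, and Propositions \ref{open-prop} and
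\ref{lower-prop} below are affine versions of facts in \cite{wyy}.
Their gradient estimate assumes two-sided $C^0$ bounds, and they treat
unbounded solutions by adapting the Uhlenbeck-Yau construction.

The point of this note is that on a flat bundle the gradient can be
estimated \emph{first}. We bound $\Lambda=\max|h^{-1}dh|$ with no upper
bound on $h$ and no use of stability, by proving
$$\Lambda^2\;\le\; C\Big(1+\int_M|h^{-1}dh|^2\Big)\;\le\;
C'(1+\Lambda).$$
After rescaling, the solutions then subconverge uniformly to a
semidefinite form. Its kernel is invariant under parallel transport, so
it is a smooth flat subbundle, and stability forces it to be zero. Thus
the weak limits and the regularity theory for weak subbundles are
replaced by the Arzel\`a-Ascoli theorem. We also need no logarithms or
fractional powers of endomorphisms, no theory of simple bundles, and no
spectral estimate.

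The first inequality above is the Bochner argument of Eells-Sampson
\cite{es}, familiar for flat bundles from Corlette \cite{corlette} (see
also \cite[Section 2]{zhang}). In that setting the integral is
controlled because the heat flow decreases energy, a tool we do not
have for a general Gauduchon metric. Its substitute is the second
inequality, Proposition \ref{energy-prop}, which appears to be new. It
comes from the classical Chern-Weil formula for a subbundle, applied to
the metrics $h+sh_0$ and averaged over $s$. Testing the equation
against functions of $h_0^{-1}h$ in this manner goes back to
Uhlenbeck-Yau \cite{uy} and Simpson \cite{simpson}, and the idea of
rescaling and looking at the kernel of the limit is also from
\cite{uy}.

Section \ref{flat-sec} contains the definitions and three local
computations. We set up the continuity method in Section
\ref{cont-sec}, prove the gradient estimate in Section \ref{grad-sec},
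and pass to the limit in Section \ref{limit-sec}. The only results we
quote are the implicit function theorem and standard linear elliptic
theory: Fredholm theory, the $L^p$ and Schauder estimates, and the mean
value inequality (\ref{mean-value}).

\section{Metrics on flat vector bundles} \label{flat-sec}

Let $(E,\na)$ be a flat bundle of rank $r$ over $M$, and let $n=\dim
M$. We always compute in affine coordinates on $M$ and locally constant
frames of $E$, and we write
$$\pa_i=\pa/\pa x^i,\qquad L=g^{ij}\pa_i\pa_j.$$
In coordinates with $\nu=dx^1\wedge\dots\wedge dx^n$, the \emph{affine
Gauduchon} condition $\pa\bar\pa\omega_g^{n-1}=0$ of \cite{loftin} reads
$\pa_i\pa_j(\det(g)\,g^{ij})=0$, and the volume form $\omega_g^n/\nu$
used there is $n!\det(g)\,\nu$. Let $dm$ be the probability measure
proportional to this form. The Gauduchon condition says exactly that
the formal adjoint $L^*$ of $L$ with respect to $dm$ satisfies
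$L^*1=0$, that is,
\begin{equation} \label{gauduchon}
\int_M Lu\,dm=0\qquad\text{for all } u\in C^2(M).
\end{equation}

We identify a Hermitian metric $h$ on $E$ with its matrix, so that
$|v|_h^2=v^\dagger hv$, where $\dagger$ is the conjugate transpose. Its
connection form and \emph{mean curvature} are
$$\theta_i=h^{-1}\pa_ih,\qquad K_h=-g^{ij}\pa_i\theta_j.$$
These are globally defined, and do not change when $h$ is multiplied by
a positive constant. We have
\begin{equation} \label{K-formula}
hK_h=-Lh+g^{ij}\,\pa_ih\,h^{-1}\pa_jh,\qquad \tr K_h=-L\log\det h.
\end{equation}
In particular $K_h$, like $\theta_i$, is $h$-self-adjoint. The metric
is \emph{affine Hermitian-Einstein} if $K_h$ is a constant multiple of
$I$. The \emph{degree} and \emph{slope} of $E$ are
$$\deg E=\int_M\tr K_h\,dm,\qquad \mu(E)=\frac{\deg E}r.$$
By (\ref{gauduchon}) and (\ref{K-formula}), the degree is independent
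of $h$ and equals $\deg(\det E)$. Hence $\deg E=\deg F+\deg(E/F)$ for
each flat subbundle $F$. Our mean curvature and degree differ from
those in \cite{loftin} only by fixed positive factors.

For an endomorphism $A$, let $A^*=h^{-1}A^\dagger h$ and
$|A|^2=\tr(AA^*)$. Put
$$e=|\theta|^2=g^{ij}\tr(\theta_i\theta_j),\qquad
\Lambda=\max_M\sqrt e.$$

\begin{lem} \label{transport-lem}
If $v$ is $\na$-parallel along a path of length $\ell$ from $x$ to $y$,
then $|v(y)|_h^2\le\exp(\Lambda\ell)\,|v(x)|_h^2$.
\end{lem}

\begin{proof}
Along a path $\gamma$ of unit speed, $(v^\dagger hv)'=v^\dagger
h\,\theta(\gamma')\,v\le\Lambda\,v^\dagger hv$.
\end{proof}

The next lemma gives both openness and the Bochner formula. Define
$$\cD\eta=g^{ij}\pa_i\big(\pa_j\eta+[\theta_j,\eta]\big).$$

\begin{lem} \label{linear-lem}
Let $\eta$ be an $h$-self-adjoint endomorphism. The derivative of $K_h$
in the direction $h\eta$ is $-\cD\eta$, and
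\begin{equation} \label{eta-eq}
\tfrac12L|\eta|^2=\tr(\eta\,\cD\eta)+|\na\eta|^2.
\end{equation}
\end{lem}

\begin{proof}
The derivative of $\theta_j$ is
$-\eta\theta_j+h^{-1}\pa_j(h\eta)=\pa_j\eta+[\theta_j,\eta]$, which
proves the first claim. Differentiating $\eta^\dagger=h\eta h^{-1}$
shows that $\pa_j\eta+[\theta_j,\eta]=(\pa_j\eta)^*$. Since
$\tr(\eta[\theta_j,\eta])=0$, we have
$\frac12\pa_j|\eta|^2=\tr\big(\eta\,(\pa_j\eta)^*\big)$. Now apply
$g^{ij}\pa_i$.
\end{proof}

Let $h_0$ be a second metric, with associated quantities $\theta^0$,
$K_0$, $e_0$, and let
$$P=h^{-1}h_0,\qquad a=\theta-\theta^0.$$
Near any given point we may choose the frame so that, at that point,
\begin{equation} \label{frame}
h_0=I,\qquad h=\operatorname{diag}(\lambda_1,\dots,\lambda_r),\qquad
0<\lambda_1\le\dots\le\lambda_r.
\end{equation}
Let $a_{\alpha\beta}$ be the one-form in row $\alpha$ and column
$\beta$ of $a$, and $|a_{\alpha\beta}|$ its $g$-norm. The following is
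the Chern-Weil formula for the diagonal subbundle of
$(E,h)\oplus(E,sh_0)$.

\begin{lem} \label{cw-lem}
For $s>0$, let $q_s=sP(I+sP)^{-1}$. Then
\begin{equation} \label{cw-eq}
L\log\det(I+sP)=\tr\big(q_s(K_h-K_0)\big)+B_s,
\end{equation}
where $B_s$ is the nonnegative function given in the frame
(\ref{frame}) by
\begin{equation} \label{B-def}
B_s=\sum_{\alpha,\beta}
\frac{s\lambda_\alpha}{(\lambda_\alpha+s)(\lambda_\beta+s)}\,
|a_{\alpha\beta}|^2.
\end{equation}
\end{lem}

\begin{proof}
Let $H=h+sh_0=h(I+sP)$ and $q=q_s=sH^{-1}h_0$. Then
$H^{-1}\pa_jH=(I-q)\theta_j+q\theta^0_j$, and so
$$\pa_j\log\det(I+sP)=-\tr(qa_j).$$
Differentiating $Hq=sh_0$ and using $sh_0(I-q)=hq$, we find
$$H\,\pa_iq=s\,\pa_ih_0\,(I-q)-\pa_ih\,q
=(\pa_ih_0\,h_0^{-1}-\pa_ih\,h^{-1})\,hq=-a_i^\dagger\,hq.$$
Since $-g^{ij}\pa_ia_j=K_h-K_0$, this gives (\ref{cw-eq}) with
$B_s=g^{ij}\tr(H^{-1}a_i^\dagger\,hq\,a_j)$. In the frame
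(\ref{frame}), the matrices $H$ and $hq$ are diagonal, with entries
$\lambda_\beta+s$ and $s\lambda_\alpha/(\lambda_\alpha+s)$.
\end{proof}

\section{The continuity method} \label{cont-sec}

Choose any smooth metric $h_*$ on $E$, and a number $t_0$ smaller than
all the eigenvalues of $K_{h_*}$ on $M$. Then
$h_0=h_*(K_{h_*}-t_0I)$ is a Hermitian metric, which we fix from now
on. Following \cite{wyy}, consider the equation
\begin{equation} \label{path}
K_h=tI+P,\qquad P=h^{-1}h_0,
\end{equation}
and let $J$ be the set of $t\ge t_0$ for which it has a smooth solution
$h$. By construction $t_0\in J$. Integrating the trace of (\ref{path})
shows that $t<\mu(E)$ for $t\in J$. Therefore
$$T=\sup J\le\mu(E).$$
Below, $C$ and $c$ denote positive constants which depend only on $M$,
$g$, $E$, $h_0$ and $t_0$, and may change from line to line.

\begin{prop} \label{open-prop}
$J$ is open in $[t_0,\infty)$. In particular, $T\notin J$.
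\end{prop}

\begin{proof}
Write (\ref{path}) as $h(K_h-tI)-h_0=0$. The left side maps
$C^{2,1/2}$ metrics to $C^{0,1/2}$ Hermitian forms. By
(\ref{K-formula}), its linearization in $h$ has principal part $-L$.
It is therefore a compact perturbation of an invertible operator (one
plus a connection Laplacian), and so is Fredholm of index $0$. At a
solution, Lemma \ref{linear-lem} shows that the linearization is
$h\eta\mapsto h(\eta P-\cD\eta)$. If $h\eta$ is in the kernel, then
(\ref{eta-eq}) and (\ref{gauduchon}) give
$$\int_M\big(\tr(\eta P\eta)+|\na\eta|^2\big)\,dm=0.$$
Since $P$ is $h$-self-adjoint and positive, $\eta=0$. The implicit
function theorem now provides solutions for nearby $t$, and they are
smooth by Schauder theory.
\end{proof}

\begin{prop} \label{lower-prop}
If $h$ solves (\ref{path}) with $t\in J$, then $h\ge c\,h_0$.
\end{prop}

\begin{proof}
Drop $B_s$ from (\ref{cw-eq}), divide by $s$, and let $s\to0$. This
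gives
$$L\tr P\ge\tr\big(P(P+tI-K_0)\big)\ge\tfrac1r(\tr P)^2-C\tr P.$$
Evaluating at a maximum point of $\tr P$, we get $\tr P\le C$ on $M$.
\end{proof}

\section{The gradient estimate} \label{grad-sec}

In this section, $h$ is any solution of (\ref{path}) with $t\in J$. We
first show that its energy grows at most linearly in $\Lambda$. Each
$B_s$ has bounded integral, and controls the part of the energy
belonging to eigenvalues near $s$. So the task is to count how many
scales $s$ are needed.

\begin{prop} \label{energy-prop}
$\displaystyle\int_Me\,dm\le C(1+\Lambda)$.
\end{prop}

\begin{proof}
In the frame (\ref{frame}), $q_s$ is diagonal with entries in $(0,1)$,
and $K_h$ is diagonal with entries at least $t_0$. So integrating
(\ref{cw-eq}) gives
\begin{equation} \label{B-bound}
\int_MB_s\,dm=\int_M\tr\big(q_s(K_0-K_h)\big)\,dm\le C
\qquad\text{for all }s>0.
\end{equation}

Next, join $x,y\in M$ by a path of length at most
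$\operatorname{diam}M$. By Lemma \ref{transport-lem} for $h$ and $h_0$,
parallel transport changes the ratio $|v|_h^2/|v|_{h_0}^2$ by a factor
of at most $\exp(C(1+\Lambda))$. The min-max principle then shows that
$\lambda_\beta(y)\le\exp(C(1+\Lambda))\,\lambda_\beta(x)$ for each
$\beta$. Thus
\begin{equation} \label{scales}
\int_\Sigma\frac{ds}s\le C(1+\Lambda),\qquad\text{where}\quad
\Sigma=\bigcup_{\beta=1}^r
\big[\min_M\lambda_\beta,\;2\max_M\lambda_\beta\big].
\end{equation}

Now work at one point, in the frame (\ref{frame}). If $\alpha\le\beta$
and $\lambda_\beta\le s\le2\lambda_\beta$, then the coefficient of
$|a_{\alpha\beta}|^2$ in (\ref{B-def}) is at least
$\lambda_\alpha/(4s)$. Integrating this term over
$[\lambda_\beta,2\lambda_\beta]\subset\Sigma$ and summing, we obtain
$$\int_\Sigma B_s\,\frac{ds}s\ge\frac18\sum_{\alpha\le\beta}
\frac{\lambda_\alpha}{\lambda_\beta}\,|a_{\alpha\beta}|^2.$$
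On the other hand, $dh$ is Hermitian, and its entries are
$dh_{\alpha\beta}=\lambda_\alpha(a_{\alpha\beta}+\theta^0_{\alpha\beta})$.
Hence
$$e=\sum_{\alpha,\beta}
\frac{|dh_{\alpha\beta}|^2}{\lambda_\alpha\lambda_\beta}
\le2\sum_{\alpha\le\beta}\frac{\lambda_\alpha}{\lambda_\beta}\,
|a_{\alpha\beta}+\theta^0_{\alpha\beta}|^2
\le32\int_\Sigma B_s\,\frac{ds}s+4e_0.$$
Integrate over $M$, and apply (\ref{B-bound}) and (\ref{scales}).
\end{proof}

We will use the mean value inequality for subsolutions: if $u\in
C^2(M)$ is nonnegative and $Lu\ge-bu$ for a constant $b$, then
\begin{equation} \label{mean-value}
\max_Mu\le C(M,g,b)\int_Mu\,dm.
\end{equation}
This is \cite[Theorem 9.20]{gt} with $p=1$, applied on finitely many
coordinate balls.

\begin{prop} \label{grad-prop}
$\Lambda\le C$.
\end{prop}

\begin{proof}
Fix $x\in M$, and take affine coordinates with
$g_{ij}(x)=\delta_{ij}$. The first two derivatives of $g^{ij}$ at $x$
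are components of the tensors $Dg^{-1}$ and $D^2g^{-1}$, and so are
bounded by $C$. The definition of $\theta$ gives
$\pa_j\theta_k+[\theta_j,\theta_k]=\pa_k\theta_j$, and therefore
$$\cD\theta_k=g^{ij}\pa_i\pa_k\theta_j
=-\pa_kK_h-(\pa_kg^{ij})\,\pa_i\theta_j.$$
By (\ref{path}), $\pa_kK_h=-\theta_kP+h^{-1}\pa_kh_0$. Proposition
\ref{lower-prop} shows that $|P|\le C$ and that $\pm\pa_kh_0\le Ch_0\le
Ch$ at $x$, so that $|h^{-1}\pa_kh_0|\le C$. If we put
$X^2=\sum_{i,k}|\pa_i\theta_k|^2$, then at $x$
$$|\cD\theta_k|\le C(1+\sqrt e+X).$$
Apply $L$ to $e=g^{kl}\tr(\theta_k\theta_l)$. The terms in which
$g^{kl}$ is differentiated are bounded by $C(e+\sqrt e\,X)$. For the
others, use (\ref{eta-eq}) with $\eta=\theta_k$. We find at $x$ that
$$\tfrac12Le\ge X^2-C\sqrt e\,(1+\sqrt e+X)\ge-C(1+e).$$
Since $x$ is arbitrary, (\ref{mean-value}) applies to $u=1+e$. Together
with Proposition \ref{energy-prop}, it gives $1+\Lambda^2\le
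C(1+\Lambda)$.
\end{proof}

\section{Construction of the limit metric} \label{limit-sec}

Choose $t_k\in J$, $k\ge1$, with $t_k\to T$, and let $\tilde h_k$ be
corresponding solutions of (\ref{path}). Rescale them to
$h_k=\epsilon_k\tilde h_k$, with $\epsilon_k>0$ chosen so that
$\max_M\tr(h_0^{-1}h_k)=1$. Then
\begin{equation} \label{rescaled}
h_kK_{h_k}=t_kh_k+\epsilon_kh_0,\qquad
c\,\epsilon_kh_0\le h_k\le h_0,
\end{equation}
by Proposition \ref{lower-prop}. In particular, the $\epsilon_k$ are
bounded. Rescaling does not affect $\theta$, so Proposition
\ref{grad-prop} gives $\pm\pa_ih_k\le Ch_k\le Ch_0$ in a fixed finite
atlas. By the Arzel\`a-Ascoli theorem, we may pass to a subsequence so
that
$$\epsilon_k\to\epsilon\ge0,\qquad h_k\to h_\infty\quad\text{uniformly}.$$
Here $h_\infty$ is a continuous positive semidefinite form, and it is
not identically zero. Let $F$ be its kernel.

\begin{prop} \label{kernel-prop}
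$F$ is a flat subbundle with $F\ne E$. If $F\ne0$, then
$\mu(F)\ge\mu(E)$.
\end{prop}

\begin{proof}
By Proposition \ref{grad-prop}, Lemma \ref{transport-lem} holds for all
the $h_k$ with one constant, and hence it holds for $h_\infty$. So
parallel transport along any path carries null vectors of $h_\infty$ to
null vectors. This means that $F$ is a flat subbundle, and $F\ne E$
because $h_\infty\ne0$.

Suppose $F\ne0$. Then $\epsilon=0$ by (\ref{rescaled}). The form
$h_\infty$ induces a continuous metric $w_\infty$ on the flat bundle
$Q=E/F$, whose rank we call $r'$. Over a small open set $U$, lift a
locally constant frame of $Q$ to locally constant sections of $E$.
These are the columns of a constant $r\times r'$ matrix $V$. Put
$w_k=V^\dagger h_kV$ and $w_0=V^\dagger h_0V$, so that $w_k\to
w_\infty>0$ locally uniformly on $U$.

Restricting a linear functional to a subspace does not increase its
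norm, and so $Vw_k^{-1}V^\dagger\le h_k^{-1}$. Thus (\ref{K-formula})
and (\ref{rescaled}) give
$$w_kK_{w_k}\le V^\dagger(h_kK_{h_k})V=t_kw_k+\epsilon_kw_0.$$
Taking the trace with respect to $w_k$,
$$-L\log\det w_k\le r't_k+\epsilon_k\tr(w_k^{-1}w_0).$$
In the limit, $-L\log\det w_\infty\le r'T$ as distributions on $U$.

Now let $w$ be any smooth metric on $Q$. The function
$u=\log\det(w^{-1}w_\infty)$ is defined and continuous on all of $M$.
We have shown that the distributional inequality
$$Lu\ge\tr K_w-r'T$$
holds locally, and so it holds on $M$ by a partition of unity. Test it
against the function $1$. Since $L^*1=0$, we get $\deg Q\le r'T\le
r'\mu(E)$. Therefore $\deg F=\deg E-\deg Q\ge(r-r')\,\mu(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
If $E$ is $g$-stable, then $F=0$ by Proposition \ref{kernel-prop}. So
$h_\infty$ is positive definite, and the $h_k^{-1}$ are uniformly
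bounded. By (\ref{K-formula}) and (\ref{rescaled}),
$$Lh_k=g^{ij}\,\pa_ih_k\,h_k^{-1}\pa_jh_k-t_kh_k-\epsilon_kh_0,$$
and the right side is uniformly bounded. The interior $L^p$ estimates
bound $h_k$ in $C^{1,1/2}$, and the Schauder estimates then bound all
higher derivatives. Hence $h_\infty$ is a smooth metric, and
$$K_{h_\infty}=TI+\epsilon\,h_\infty^{-1}h_0.$$
If $\epsilon>0$, then $h_\infty/\epsilon$ solves (\ref{path}) with
$t=T$, contrary to Proposition \ref{open-prop}. Thus $\epsilon=0$ and
$K_{h_\infty}=TI$.
\end{proof}

Finally, we recover the real version of the theorem, also due to Loftin
\cite{loftin}.

\begin{cor} \label{real-cor}
Let $(M,g)$ be as in Theorem \ref{main-thm}, and let $E$ be a flat real
vector bundle with $\mu(F)<\mu(E)$ for all nonzero proper flat real
subbundles $F$. Then $E$ carries a real affine Hermitian-Einstein
metric.
\end{cor}

\begin{proof}
Replace Hermitian forms by real symmetric forms throughout. Every step
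above is unchanged, and the kernel $F$ is now a real subbundle.
\end{proof}

\end{document}
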